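# Exact slope and first-order transition at low density on attractive-U Hubbard ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-polarized Fermi gas on $w$-leg attractive-U Hubbard ladders near the multicritical point of the zero-temperature phase diagram. For every $w\ge2$ and sufficiently strong attraction, we find that the boundary of the equal-density phase leaves this point with the slope $d\mu/dh=1/(2r^{1/3}-1)$, where $r>2$ is the ratio of the effective masses of a pair and an atom. The transition is of first order and leads directly to the fully polarized phase. The same holds at any coupling at which atoms and pairs form no bound or threshold states. The central step is a proof that impenetrable particles on a line phase separate whenever their masses differ.

## 1. Introduction

The arrangement of phases in a trapped polarized Fermi gas depends on its dimensionality. The core of the cloud is unpolarized in three dimensions [1] and partially polarized in one-dimensional tubes [2]. Arrays of coupled tubes pass from one arrangement to the other [3]. In the local density approximation, the arrangement is set by the slope of the boundary of the equal-density phase in the plane of the chemical potential $\mu$ and the field $h$.

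For a single chain the Bethe Ansatz gives a negative slope near the multicritical point $O$ [4]. Density matrix renormalization group (DMRG) simulations give a positive slope for two and three legs [5, 6], and Ref. [6] conjectured that the chain is the only exception. Simulations at $U=-7t$ have since reached five legs [7]. In these diagrams the partially polarized phase extends all the way to $O$. Mean-field theory is not a reliable guide here, since it misrepresents the diagram even for the chain [7, 8].

In this Paper, we obtain the slope in closed form and establish the conjecture for all widths at strong coupling. We also find that the partially polarized phase does not reach $O$. We show that atoms and pairs on a ladder act as impenetrable particles, and then determine the ground state energy density of such a mixture exactly.

Both steps have precedents. The first rests on Nagaoka's mechanism [9], which is known to cause phase separation in strongly repulsive models [10]. As for the second, Cui and Ho [11] showed that Fermi mixtures separate at a sufficiently large mass ratio. They also gave the coexistence condition for two ideal gases, and their one-dimensional diagram anticipates separation of impenetrable particles at any mass ratio. Lattice segregation theorems cover very heavy particles [12]. We know of no earlier proof for an arbitrary mass ratio. Ours adapts Borell's idea of averaging diffusions driven by a common Brownian motion [13].

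The Lemma, Theorem and Proposition below are proved. They are connected to the phase diagram by the standard low-density and $t/|U|$ expansions, which we use order by order, without rigorous remainder bounds.

## 2. Model and methods

We consider the Hamiltonian

$$H=-\sum_{\langle xy\rangle,\sigma}t_{xy}\,(c^+_{x\sigma}c_{y\sigma}+h.c.)+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad U<0, \tag{1}$$

on a long ladder with $w$ legs and open transverse boundaries. The hopping amplitude is $t$ along the legs and $t_\perp>0$ along the rungs. Ref. [6] has $t_\perp=t$. We take $h>0$, so that $N_\uparrow\ge N_\downarrow$. The relevant phases are:

(i) the vacuum;

(ii) equal densities (ED), $N_\uparrow=N_\downarrow$;

(iii) partially polarized (PP), $N_\uparrow>N_\downarrow>0$;

(iv) fully polarized (FP), $N_\downarrow=0$.

Let $\varepsilon_0$ and $E_2$ be the ground state energies of one atom and of one $\uparrow\downarrow$ pair (a dimer). The point $O$ lies at $\mu_O=E_2/2$, $h_O=\varepsilon_0-E_2/2$, and $\delta\mu,\delta h$ denote deviations from it. There are $N_a=N_\uparrow-N_\downarrow$ excess atoms and $N_d=N_\downarrow$ dimers, which we jointly call objects. The grand canonical Hamiltonian is $\tilde H-\mu_aN_a-\mu_dN_d$, where

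$$\tilde H=H-\varepsilon_0N_a-E_2N_d,\qquad \mu_a=\delta\mu+\delta h,\qquad \mu_d=2\delta\mu . \tag{2}$$

The mass of an atom is $m=1/2t$. For a pair with total momentum $K$ and relative momentum $k$, the longitudinal kinetic energy is $-4t\cos(K/2)\cos k$. By the Hellmann–Feynman theorem, the dimer mass obeys $1/M=t\langle\cos k\rangle$, with the average taken in the pair ground state. Hence

$$r=M/m=2/\langle\cos k\rangle>2 . \tag{3}$$

Each object contains exactly one $\uparrow$ fermion. Let $\mathcal C$ count the blocks of $R$ consecutive rungs that contain at least two $\uparrow$ fermions. We say that the objects *repel* if, for some $R\ge2$ and $c>0$,

$$\tilde H\ge c\,\mathcal C . \tag{4}$$

This excludes bound clusters of any size, and also zero-energy resonances. The chain violates (4): its atom–dimer scattering is reflectionless [14], which requires a resonance at threshold.

Given (4), the low-density limit is the usual impenetrable one [15]. With $n\ll1$ objects per rung, trial states with hard walls between objects have $\tilde H=O(n^2)$ per object. Broken pairs and transverse excitations are gapped and drop out. A separated object has energy $p^2/2m$ or $p^2/2M$, up to $O(n^4)$. In units of the mean spacing, the right-hand side of (4) is a $\delta$-barrier of strength proportional to $1/n$. The wave function therefore vanishes when two objects meet, and

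$$\tilde H\simeq\sum_i\frac{p_i^2}{2m_i},\qquad x_1<x_2<\dots<x_N,\qquad m_i\in\{m,M\}, \tag{5}$$

with Dirichlet conditions at contact. Finite scattering lengths give corrections of $O(n^3)$ per pair of neighbours. These include atom–dimer exchange, so the energy (5) must be minimized over all orderings of the objects.

## 3. Results and Discussion

We first verify (4) at strong coupling, then solve (5), and then construct the phase diagram. Finally we turn to arbitrary coupling.

### a) Atoms and dimers repel when $w\ge2$

At large $|U|$ each site is empty ($0$), holds an atom ($\uparrow$), or holds a dimer ($d$). The $t/|U|$ expansion [16] gives the following terms on a bond $b=(x,y)$.

At first order, an atom exchanges with an empty site with amplitude $-t_b$, and with a dimer with amplitude $+t_b$. At second order there is the term

$$-J_b\,(|d0\rangle+|0d\rangle)(\langle d0|+\langle0d|),\qquad J_b=2t_b^2/|U| .$$

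There are also three-site terms, whose sum we call $H_{ad}$. Each of them is $O(t^2/|U|)$ and vanishes unless its sites contain both an atom and a dimer.

Let $\chi>0$ and $\phi>0$ be the ground state amplitudes of one atom and one dimer, and put $a=\chi_y/\chi_x$, $\gamma=\phi_y/\phi_x$. Using their Schrödinger equations to distribute $\varepsilon_0$ and $E_2$ over the bonds, we obtain

$$\tilde H^{(2)}=\sum_b(q_b+s_b)+H_{ad}.$$

The nonzero blocks of $q_b$ are

$$t_b\begin{pmatrix}a&-1\\-1&1/a\end{pmatrix}\text{ on }(|{\uparrow}0\rangle,|0{\uparrow}\rangle),\qquad t_b\begin{pmatrix}a&1\\1&1/a\end{pmatrix}\text{ on }(|{\uparrow}d\rangle,|d{\uparrow}\rangle),$$

and $t_b(a+1/a)$ on $|{\uparrow\uparrow}\rangle$. Those of $s_b$ are

$$J_b\begin{pmatrix}\gamma&-1\\-1&1/\gamma\end{pmatrix}\text{ on }(|d0\rangle,|0d\rangle),$$

together with $J_b(1+\gamma)$ on $|d{\uparrow}\rangle$, $J_b(1+1/\gamma)$ on $|{\uparrow}d\rangle$, and $J_b(2+\gamma+1/\gamma)$ on $|dd\rangle$. All $q_b$ and $s_b$ are nonnegative.

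**Lemma.** *Fix $w\ge2$ and $t_\perp/t>0$. There are $R$ and $c>0$ such that, for all sufficiently large $|U|$ and all particle numbers,*

$$\tilde H^{(2)}\ge\tfrac12\sum_b(q_b+s_b)+c\,\frac{t^2}{|U|}\,\mathcal C . \tag{6}$$

*Proof.* Write $\frac12\sum_b(q_b+s_b)+H_{ad}=\sum_\Lambda h_\Lambda$, where $\Lambda$ runs over blocks of $R$ rungs and each term is shared equally among the blocks that contain it. The weights lie between $1/R$ and $1/(R-2)$. The operator $h_\Lambda$ conserves the numbers $k_a,k_d$ of atoms and dimers in $\Lambda$, and it is nonnegative if $k_a+k_d\le1$. It remains to show that $h_\Lambda\ge ct^2/|U|$ in the other sectors.

Let $k_a=0$ and $k_d\ge2$. Only the $s_b$ act. In a common null vector, amplitudes related by a dimer move are proportional, and they vanish when two dimers are adjacent. Any configuration can be moved to one with adjacent dimers, so there is no null vector. The bound follows because the block space is finite-dimensional.

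Let $k_a\ge2$. The same argument shows that the $q_b$ have no common null vector. Their sum is then of order $t$ and dominates the other terms.

Let $k_a=1$ and $k_d\ge1$. Here the moves of the atom connect all configurations [9]. Indeed, to swap the contents of two adjacent sites, bring the atom to a plaquette containing them, along a path that avoids them. Circling the plaquette rotates the contents of its other three sites. These contents take only two values, so some rotation equals the desired swap. Then retrace the path.

The $q_b$ thus have a unique common null vector. Its amplitude is $\chi$ at the position of the atom, times a sublattice sign for each dimer. Because of these signs, the expectation of $s_b$ is at least $J_b$ times the mean number of dimers on $b$. Every site lies on a leg bond, so the $s_b$ contribute at least $k_dt^2/(R|U|)$ to $\langle h_\Lambda\rangle$.

In this state the dimers are uniformly distributed over the sites not occupied by the atom. The probability of finding one within two steps of the atom is $O(k_d/R)$, so $H_{ad}$ contributes $O(k_dt^2/(R^2|U|))$. Fix $R$, independently of $U$, so large that the total is positive. The other states of the sector lie higher by an energy of order $t$, so they shift the lowest eigenvalue only by $O(t^3/U^2)$. ∎

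The proof needs plaquettes. On a chain the atom cannot reorder the dimers and empty sites, and the uniqueness of the null vector is lost.

Higher orders do not spoil (6). A term of order $t^j/|U|^{j-1}$, $j\ge3$, acts on a connected set of at most $j+1$ sites, and is of one of two kinds.

- It may act on a lone dimer. Once $E_2$ and $\phi$ are given their exact values, such terms are again squared differences of the amplitude divided by $\phi$, with small coefficients of either sign.
- Otherwise it vanishes unless the set contains two objects.

Moving one object along a path and using the Cauchy–Schwarz inequality bounds either kind by $O((t/|U|)^{j-2})$ times the right-hand side of (6). Each broken pair costs an energy of order $|U|$. Thus (4) holds to all orders in $t/|U|$ for every $w\ge2$.

### b) The impenetrable mixture separates

Consider (5) for $N\ge5$ particles, in any fixed order, on a ring or in a box of length $L$. Define

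$$\sigma_i=(2m_i)^{-1/3}\in\{\sigma_a,\sigma_d\},\qquad S=\sum_i\sigma_i,\qquad \sigma_\pm=\sigma_a\pm\sigma_d,\qquad \kappa=\frac{\sigma_-^2}{4\sigma_+}.$$

Let $\nu$ be the number of cyclic neighbours $(i,i+1)$ in which a heavy particle is followed by a light one. When both species are present, $\nu$ is the number of domains of each.

**Theorem.** *For any $M>m$, the energy of every state obeys*

$$E\ge\frac{\pi^2}{3}\Big(1-\frac1{N^2}\Big)\frac{S^3}{L^2}+\nu\kappa\,\frac{S^2}{L^2}. \tag{7}$$

*Proof.* Put $x_{i+N}=x_i+L$, and extend all other indexed quantities periodically. Let $\Omega\subset\mathbb R^N$ be the convex set on which all gaps $x_{i+1}-x_i$ are positive, and $\Omega_\delta$ the subset on which they are at least $\delta$.

It suffices to treat a normalized smooth $\psi$ with compact support in $\Omega$. This covers the box directly, and the ring after a slow cutoff of the centre of mass. Then $E=\sum_i\sigma_i^3\int|\partial_i\psi|^2$, and the support lies in $\Omega_{2\delta}$ for some $\delta>0$.

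*Step 1: averaging over cyclic shifts.* Let $\rho$ be the convolution of $|\psi|^2$ with a Gaussian of variance $\epsilon$. The field $F_i=\partial_i\ln\rho$ is globally Lipschitz. Convolution does not increase Fisher information, so $\int\rho F_i^2\le4\int|\partial_i\psi|^2$. For independent Brownian motions $W_i$, the diffusion

$$dX_i=\sigma_i^2F_i(X)\,d\tau+\sqrt2\,\sigma_i\,dW_i$$

has the stationary density $\rho$.

Take $N$ stationary copies $X^1,\dots,X^N$, all driven by one set of independent Brownian motions $B_1,\dots,B_N$. In copy $k$ set $W_i=B_{i-k}$, except on the $\nu$ disjoint heavy–light pairs, where

$$W_i=\cos\theta\,B_{i-k}+\sin\theta\,B_{i+1-k},\qquad W_{i+1}=-\sin\theta\,B_{i-k}+\cos\theta\,B_{i+1-k}.$$

We choose $\theta=\sigma_-/4\sigma_+\le1/4$, so that $\kappa=\sigma_-\theta$. The rotation does not change the law of any single copy.

The average $Y_j=N^{-1}\sum_kX^k_{j+k}$ satisfies

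$$dY_j=b_j\,d\tau+\sqrt2\,(A\,dB_j+\beta_d\,dB_{j+1}-\beta_a\,dB_{j-1}).$$

With $\bar\sigma=S/N$, the coefficients are

$$A=\bar\sigma-\frac\nu N\sigma_+(1-\cos\theta),\qquad \beta_{a,d}=\frac\nu N\sigma_{a,d}\sin\theta,\qquad b_j=\frac1N\sum_k\sigma_{j+k}^2F_{j+k}(X^k).$$

The Cauchy–Schwarz inequality gives $b_j^2\le\bar\sigma N^{-1}\sum_k\sigma_{j+k}^3F_{j+k}(X^k)^2$. By stationarity,

$$\mathbb E|b|^2\le4\bar\sigma E . \tag{8}$$

*Step 2: comparison with free fermions.* Let $G(y)=\sum_{j<l}\ln\sin[\pi(y_l-y_j)/L]$ on $\Omega$. Since $e^G$ is the free-fermion Slater determinant,

$$\Delta G+|\nabla G|^2=-e_N,\qquad e_N=\frac{\pi^2N(N^2-1)}{3L^2}.$$

For $j\ne l$ we have

$$\partial_j\partial_lG=v_{jl}=\sum_{n\in\mathbb Z}(y_l-y_j+nL)^{-2},$$

and $\Delta G=-V$, where $V=\sum_{j\ne l}v_{jl}$. Let $g_j$ be the gaps of $y$, and $\Gamma=\sum_jg_j^{-2}$. Convexity gives $(g_1+\dots+g_k)^{-2}\le k^{-3}\sum_{i\le k}g_i^{-2}$. Therefore

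$$V\le2\sum_{k\ge1}k^{-2}\,\Gamma=\frac{\pi^2}{3}\Gamma,\qquad \sum_jv_{j,j+1}\ge\Gamma\ge\frac{N^3}{L^2}.$$

The second-order part of the generator of $Y$ is $\mathcal D=\sum C_{jl}\partial_j\partial_l$. Its nonzero coefficients are

$$C_{jj}=A^2+\beta_a^2+\beta_d^2,\qquad C_{j,j\pm1}=-A(\beta_a-\beta_d),\qquad C_{j,j\pm2}=-\beta_a\beta_d .$$

Hence $\mathcal DG\le-A^2V-2A(\beta_a-\beta_d)\Gamma$. Now use $A\ge\bar\sigma\cos\theta$, $1-\cos\theta\le\theta^2/2$ and $\sin2\theta\ge1.9\,\theta$. They give

$$\bar\sigma^2-A^2\le\frac14\,\bar\sigma\frac\nu N\kappa,\qquad 2A(\beta_a-\beta_d)\ge1.9\,\bar\sigma\frac\nu N\kappa .$$

Since $1.9-\pi^2/12>1$, everywhere on $\Omega$

$$\mathcal DG+\bar\sigma^2|\nabla G|^2\le-\bar\sigma^2e_N-\bar\sigma\nu\kappa N^2/L^2 . \tag{9}$$

*Step 3: Itô's formula.* Multiply $G$ by a smooth function of the gaps that is supported in $\Omega$ and equals one near $\Omega_\delta$. The product $\hat G$ is bounded and has bounded derivatives. Itô's formula gives

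$$\frac{d}{d\tau}\mathbb E\,\hat G(Y)=\mathbb E\big[\mathcal D\hat G+b\cdot\nabla\hat G\big]\le\mathbb E\big[\mathcal D\hat G+\bar\sigma^2|\nabla\hat G|^2\big]+\frac{\mathbb E|b|^2}{4\bar\sigma^2}.$$

The gaps of $Y$ are averages of gaps of the copies. So $Y\in\Omega_\delta$ whenever all copies are in $\Omega_\delta$. The probability that this fails tends to zero with $\epsilon$, uniformly in $\tau$.

The long-time average of the left-hand side vanishes, because $\hat G$ is bounded. Using (8) and (9) and letting $\epsilon\to0$, we find

$$0\le-\bar\sigma^2e_N-\bar\sigma\nu\kappa N^2/L^2+E/\bar\sigma .$$

Multiplying by $\bar\sigma$ gives (7). ∎

In the thermodynamic limit the first term of (7) is attained by two ideal Fermi gases in adjacent boxes, with lengths in the ratio $\sigma_aN_a:\sigma_dN_d$. The exact energy density is therefore

$$e(n_a,n_d)=\frac{\pi^2}{3}(\sigma_an_a+\sigma_dn_d)^3 . \tag{10}$$

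The second term of (7) shows that any ordering with a finite density of domains has a strictly higher energy density.

### c) The phase diagram near $O$

At fixed $\sigma_an_a+\sigma_dn_d$, the grand potential $e-\mu_an_a-\mu_dn_d$ is linear in the composition. Its minimum is thus the pure phase with the larger value of $\mu_s/\sigma_s$, and the pressure is

$$P=\frac2{3\pi}\Big[\max\Big(\frac{\mu_a}{\sigma_a},\frac{\mu_d}{\sigma_d},0\Big)\Big]^{3/2}.$$

The ED and FP phases coexist at $\mu_a=r^{1/3}\mu_d$. By (2), this is our main result:

$$\boxed{\;\frac{d\mu}{dh}\bigg|_O=\frac1{2r^{1/3}-1}\;} \tag{11}$$

By (3), the slope lies between $0$ and $1/(2^{4/3}-1)\approx0.66$. It depends on $w$, $t_\perp$ and $U$ only through the two-body quantity $r$.

At strong coupling $M=|U|/4t^2$, so that for every $w\ge2$

$$\frac{d\mu}{dh}\bigg|_O\simeq\frac1{(4|U|/t)^{1/3}-1}.$$

For two legs the exact dimer dispersion follows from

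$$\frac2{|U|}=\sum_\pm\big[(E_2(K)\pm2t_\perp)^2-16t^2\cos^2(K/2)\big]^{-1/2}.$$

At $U=-7t$ and $t_\perp=t$ this gives $E_2\approx-8.72t$ and $r\approx3.64$. If (4) holds at this coupling, the slope is $0.48$.

The transition is of first order. At coexistence $S^2/L^2=\mu_d/\pi^2\sigma_d$, so by (7) each additional domain costs at least

$$\frac{(r^{1/3}-1)^2}{4\pi^2(r^{1/3}+1)}\,\mu_d , \tag{12}$$

which is of order $n^2$. The corrections to (5) at atom–dimer contacts are only $O(n^3)$ per domain, and cannot make mixing favourable. The corrections between like neighbours merely shift the line by $O(\delta\mu^{3/2})$. Hence there is no PP phase in a neighbourhood of $O$.

This revises the diagrams of Refs. [6, 7] close to $O$. There, the boundaries are located by adding two atoms to the ED phase, or one dimer to the FP phase, which presupposes a continuous transition. In the bulk, either operation creates a domain and costs at least (12). At low enough density these lines are therefore limits of metastability, on opposite sides of (11).

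In a trap, $\mu$ decreases outwards at fixed $h$. For small $\delta h>0$, an ED core extends to $\delta\mu=\delta h/(2r^{1/3}-1)$. It is followed directly by FP wings, which end at $\delta\mu=-\delta h$. Equal pressures at the interface require $n_d/n_a=r^{1/3}$, so the total density drops there by the factor $2r^{1/3}$.

### d) Arbitrary coupling

We have not proved (4) at intermediate or weak coupling. No trimers were found numerically for $w\le5$ at $U=-7t$ [7], and balanced clusters never bind on hypercubic lattices [17]. We can add that the resonance which makes the chain exceptional is absent from every ladder. We use the Bethe Ansatz result that the chain has no trimers at any $U<0$ (see [18]).

**Proposition.** *Let $w\ge2$, $t_\perp>0$ and $U<0$. At zero total momentum, the atom–dimer problem has no bound state and no threshold resonance that is odd under reflection along the legs.*

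*Proof.* Let $\chi_i$ be the transverse modes, with energies $e_i$ measured from $e_0=0$. Put $\xi(p)=2t(1-\cos p)$ and

$$X_\omega(p,q)=\frac1{\omega+\xi(p)+\xi(q)+\xi(p+q)},\qquad D_\omega(p)=\int\frac{dq}{2\pi}X_\omega(p,q),\qquad I_\omega=D_\omega(0).$$

Let $f_i(z,p)$ be the amplitude for a doubly occupied site on leg $z$, with the third fermion in mode $i$ at momentum $p$. Set $f_{ijl}=\sum_zf_i(z,\cdot)\chi_j(z)\chi_l(z)$. At the atom–dimer threshold, the Schrödinger equation for $f$ has the quadratic form

$$Q=\frac{\|f\|^2}{|U|}-\sum_{ijl}\big[\langle f_{ijl},D_\omega f_{ijl}\rangle-\langle f_{ijl},X_\omega f_{jil}\rangle\big],$$

where $\omega=2\varepsilon_0-E_2+e_i+e_j+e_l$. A bound state makes $Q$ negative for some $f$, and a resonance is a nonzero solution with $Q=0$. We use three facts:

(i) $X_\omega$ is positive definite on even functions and negative definite on odd ones. This follows by writing it as a Laplace transform, since $e^{-\tau\xi}$ has positive Fourier coefficients.

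(ii) $D_\omega-X_\omega\le I_\omega$ for all $\omega>0$, because the chain with $|U|=1/I_\omega$ has no trimer.

(iii) $\|f\|^2/|U|\ge\sum I_{\omega-e_i}\|f_{ijl}\|^2$, because $E_2$ is the lowest two-body energy.

For odd $f$ they give

$$Q\ge\sum_{ijl}(I_{\omega-e_i}-I_\omega)\|f_{ijl}\|^2+\frac12\sum_{ijl}\big\langle f_{ijl}-f_{jil},\,|X_\omega|\,(f_{ijl}-f_{jil})\big\rangle\ge0 .$$

The first sum vanishes only if $f_i=0$ for all $i\ne0$. The second then requires $f_0(z,p)\chi_j(z)=0$ for all $j\neq0$. For $w\ge2$ we have $\sum_{j\ne0}\chi_j(z)^2=1-\chi_0(z)^2>0$, so $f=0$. ∎

For $w=1$, fact (i) and $D_\omega\le I_\omega$ make $Q$ strictly positive on even functions. The resonance of the chain is therefore odd, and it is exactly the one that the Proposition removes.

## 4. Conclusions and Outlook

At strong coupling, every ladder with two or more legs has the same low-density phase diagram. A first-order line with the slope (11) separates the ED and FP phases, and a dilute trapped cloud has a paired core with fully polarized wings. The result follows from the repulsion (4), which needs plaquettes, and from the segregation bound (7). That bound also applies to any impenetrable one-dimensional mixture of two species with unequal masses.

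Two questions remain open. We have not estimated how large $|U|$ must be for (4) to hold, and at smaller $|U|$ Eq. (11) is conditional on it. We have also not located the end of the first-order line, where the PP phase seen at higher densities [5–7] begins. DMRG simulations of long ladders could address both by minimizing the grand potential over all particle numbers.
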